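\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=magenta}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Hrel}[2]{H(#1\mid#2)}

\title[Phase transitions with softmax attention]{Phase transitions in the noisy transformer model\\ with softmax attention}
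\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean-field dynamics of noisy self-attention on $\Sp^{d-1}$ with its softmax normalization. Earlier work on phase transitions drops the normalization to obtain a Wasserstein gradient flow. At large inverse temperature $\beta$, that surrogate has a discontinuous transition below the linear stability threshold $K_\#$. We show that the softmax model, which has no such gradient structure, behaves differently, for every $d\ge2$ and $\beta>0$.

Every solution converges to the uniform distribution when the coupling satisfies $K\le K_\#-1$, where $K_\#>\max\{d,\beta\}$. A stationary single cluster exists if and only if $K>K_\#$, and it emerges continuously from the uniform distribution. The largest long-time average $\omega_{\max}$ of the overlap between tokens satisfies $1-\omega_{\max}=(1+O(1/d))\,d/(\beta+\max\{K,K_\#\})$, uniformly in $\beta$ and $K$. The dynamical results come from a new inequality for the interaction energy, which also applies to finitely many tokens. Global convergence in the remaining interval $K_\#-1<K\le K_\#$ is left open.
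\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the \emph{noisy transformer equation}
\begin{equation}\label{eq:SA}
\partial_t q_t=\Delta q_t-K\dv\big(q_t\,v[q_t]\big),\qquad
v[q](x)\coloneqq P_x^\perp\,\frac{\int e^{\beta x\cdot y}\,y\,dq(y)}{\int e^{\beta x\cdot y}\,dq(y)},
\end{equation}
for probability measures $q_t\in\Pc(\Sp)$ on the unit sphere $\Sp\coloneqq\Sp^{d-1}\subset\R^d$, $d\ge2$. The parameters are the \emph{coupling strength} $K\ge0$ and the \emph{inverse temperature} $\beta>0$, and $P_x^\perp$ is the projection onto the tangent space at $x$. Equation \eqref{eq:SA} is the mean-field limit of the system
\begin{equation}\label{eq:particles}
dX_i=K\,P_{X_i}^\perp\,\frac{\sum_{j=1}^N e^{\beta X_i\cdot X_j}X_j}{\sum_{j=1}^N e^{\beta X_i\cdot X_j}}\,dt+\sqrt2\,dB_i,\qquad 1\le i\le N,
\end{equation}
driven by independent Brownian motions on $\Sp$. This is the self-attention model of Geshkovski et al.\ \cite{GLPR25} with noise added. The $X_i$ are tokens, time is the depth of the network, and the quotient is the \emph{softmax} of \cite{Vas17}. The field $v[q]$ is smooth and depends on $q$ in a Lipschitz way. Hence \eqref{eq:SA} has a unique global solution for each $q_0\in\Pc(\Sp)$, which is smooth and positive for $t>0$ (see \cite{Szn91}).

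We write $dx$ for the surface measure of total mass one and identify measures with their densities, so that the \emph{uniform distribution} is $q_u\coloneqq1$. Set
\[
W(s)\coloneqq\frac{e^{\beta s}}{\int e^{\beta x\cdot y}\,dy},\qquad
W*q(x)\coloneqq\int W(x\cdot y)\,dq(y),\qquad
\Ec(q)\coloneqq\int W*q\,dq .
\]
Then $v[q]=\beta^{-1}\nabla\log(W*q)$. The \emph{interaction energy} $\Ec$ takes values in $[1,W(1)]$, and it equals $1$ only at $q_u$. The uniform distribution is stationary, and the linearization of \eqref{eq:SA} at $q_u$ is $f\mapsto\Delta(f-\frac K\beta W*f)$. It first becomes unstable at the \emph{linear stability threshold}
\begin{equation}\label{eq:Ksharp}
K_\#\coloneqq\frac{\beta I_{d/2-1}(\beta)}{I_{d/2}(\beta)},\qquad\text{which satisfies}\qquad \max\{d,\beta\}<K_\#<d+\beta
\end{equation}
(see Lemma~\ref{lem:bessel}). Here $I_\alpha$ is the modified Bessel function. We define the \emph{critical coupling} $K_c$ as the supremum of those $K$ such that, for all couplings in $[0,K]$, every solution converges weakly to $q_u$. As for other mean-field models \cite{CP10,CGPS20}, one wants to know where $K_c$ lies relative to $K_\#$, and whether order appears gradually or with a jump.

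\subsection{Normalized and unnormalized attention}\label{ssec:models}

These questions have been studied for a surrogate, proposed in \cite{GLPR25}, in which the denominator of $v[q]$ is replaced by a constant. If that constant is the value of the denominator at $q_u$, the result is the \emph{unnormalized} equation
\begin{equation}\label{eq:USA}
\partial_tq_t=\Delta q_t-\frac K\beta\dv\big(q_t\nabla W*q_t\big).
\end{equation}
It has the same linearization as \eqref{eq:SA}. It is also the Wasserstein gradient flow of the free energy $\Fc_K(q)\coloneqq\Hrel q{q_u}-\frac K{2\beta}\Ec(q)$, where $\Hrel q{q_u}\coloneqq\int q\log q\,dx$.

Shalova and Schlichting \cite{SS24} found the bifurcations of \eqref{eq:USA} from $q_u$. On the circle, Balasubramanian et al.\ \cite{BBR25} showed that the transition is continuous for small $\beta$ and discontinuous for large $\beta$. Mun and Rosenzweig \cite{MR26a}, whose paper is our starting point, used the Lebedev--Milin inequality to find the exact dividing value $\beta_*\approx2.447$. For $\beta\le\beta_*$ the minimizer of $\Fc_K$ leaves $q_u$ continuously at $K_\#$, and for $\beta>\beta_*$ it jumps at a coupling strictly below $K_\#$. They later found the corresponding value in every dimension \cite{MR26b}. Banerjee \cite{Ban26} studied the metastability of the associated particle system on the circle.

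All of these results use the gradient structure, which is lost in \eqref{eq:SA}. The softmax drift is not a Wasserstein gradient \cite{SABP22}. Without noise, it is the gradient of $\Ec$ in a reweighted metric \cite{GLPR25}, so that $\Ec$ increases and tokens tend to cluster \cite{CLPR25}. The diffusion, however, is a gradient flow in the unweighted metric, and the sum has no evident Lyapunov functional. In the limit $\beta=0$ the equations \eqref{eq:SA} and \eqref{eq:USA} coincide, and the dynamics were fully described by Frouvelle and Liu \cite{FL12}. For $\beta>0$, we know of no earlier result that locates the transition of \eqref{eq:SA} or determines its order.

\subsection{Main results}\label{ssec:results}

Our first theorem locates the critical coupling to within $1$, for all $d$ and $\beta$. By \eqref{eq:Ksharp}, the relative error is less than $1/\max\{d,\beta\}$.

\begin{thm}\label{thm:dyn}
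Let $d\ge2$, $\beta>0$ and $0\le K\le K_\#-1$. Along every solution of \eqref{eq:SA}, $\Ec(q_t)$ decreases to $1$ and $\Hrel{q_t}{q_u}\to0$. If $\theta\coloneqq1-K/(K_\#-1)$ is positive, then
\begin{equation}\label{eq:rate}
\Ec(q_t)-1\le e^{-2(d-1)\theta t}\big(\Ec(q_0)-1\big),
\end{equation}
and $\Hrel{q_t}{q_u}$ decays exponentially. Moreover,
\[
K_\#-1\le K_c\le K_\#.
\]
\end{thm}

The second theorem gives the exact threshold for the formation of a cluster. We call $q$ a \emph{single cluster} if $q(x)=f(x\cdot e)$ for some $e\in\Sp$ and some nondecreasing, nonconstant $f$. For $K>0$, the role of the free energy is played by
\begin{equation}\label{eq:G}
\Gc_K(q)\coloneqq\frac1{p-1}\log\int q^p\,dx-\frac{K+\beta}{2\beta}\log\Ec(q),\qquad p\coloneqq1+\frac\beta K .
\end{equation}
The first term is the R\'enyi entropy of order $p$. We do not claim that $\Gc_K$ decreases along the flow.

\begin{thm}\label{thm:stat}
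Let $d\ge2$, $\beta>0$ and $K>0$.
\begin{enumerate}[(1)]
\item The stationary solutions of \eqref{eq:SA} are exactly the critical points of $\Gc_K$.
\item A stationary single cluster exists if and only if $K>K_\#$. As $K\downarrow K_\#$, all stationary single clusters converge uniformly to $q_u$.
\item For $K\le K_\#$, $q_u$ is the only minimizer of $\Gc_K$. For $K>K_\#$, it is not a minimizer, and some minimizer is a single cluster. As $K\downarrow K_\#$, all minimizers converge uniformly to $q_u$.
\end{enumerate}
\end{thm}

Part (3) says that the transition is continuous and occurs at $K_\#$, in the sense used in \cite{MR26a,MR26b}, for every $\beta$ and $d$. So the softmax model has no analogue of $\beta_*$. Part (2) also excludes non-minimizing single clusters below $K_\#$, which would be needed for hysteresis between the uniform and clustered states.

The third theorem covers all couplings and all solutions, stationary or not. Its order parameter is the \emph{overlap}
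\begin{equation}\label{eq:overlap}
\omega(q)\coloneqq\frac{\iint x\cdot y\;e^{\beta x\cdot y}\,dq(x)\,dq(y)}{\iint e^{\beta x\cdot y}\,dq(x)\,dq(y)},
\end{equation}
the mean cosine between two tokens, weighted by their attention score. Its minimum is $\omega(q_u)=\beta/K_\#$, and it equals $1$ at a Dirac mass. At $\beta=0$ it is the squared magnetization $|\int x\,dq|^2$. Put
\[
\omega_{\max}\coloneqq\sup_{q_0\in\Pc(\Sp)}\ \limsup_{T\to\infty}\frac1T\int_0^T\omega(q_t)\,dt,\qquad K_+\coloneqq\max\{K,K_\#\}.
\]

\begin{thm}\label{thm:eos}
Let $\beta>0$ and $K\ge0$. Then
\begin{equation}\label{eq:eos}
\frac{d-1}{\beta+K_++1}\ \le\ 1-\omega_{\max}\ \le\ \frac{d-1}{d-3}\cdot\frac{d-1}{\beta+K_+},
\end{equation}
where the first inequality holds for $d\ge2$ and the second for $d\ge4$. For $d\ge4$ and $K>0$, the upper bound holds for $1-\omega(q)$ whenever $q$ minimizes $\Gc_K$.
\end{thm}

The two sides of \eqref{eq:eos} agree up to a factor $1+O(1/d)$, with an absolute implied constant. In particular, if $d\to\infty$ with $\beta/d\to b$ and $K/d\to k$, then
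\[
\frac{K_c}d\to k_\#\coloneqq\frac12+\sqrt{\frac14+b^2},\qquad
\omega_{\max}\to1-\frac1{b+\max\{k,k_\#\}} .
\]
The limiting overlap is continuous in $k$.

\begin{remark}\label{rem:USA}
In the same limit, with $b>0$, the surrogate \eqref{eq:USA} clusters at exponentially small coupling. Indeed, convexity in $\beta$ gives $\log\int e^{\beta x\cdot y}dy\le\beta\,\omega(q_u)$, and Lemma~\ref{lem:bessel} gives $\omega(q_u)\le1-4\varepsilon$ for some $\varepsilon=\varepsilon(b)>0$. Let $q$ be uniform on the cap $\{x\cdot e\ge1-\varepsilon\}$. Then $\Hrel q{q_u}\le C_\varepsilon d$, while $\Ec(q)\ge e^{2\varepsilon\beta}$ by Jensen's inequality. So $q_u$ fails to minimize $\Fc_K$ once $K\ge e^{-cd}$, for some $c>0$ and all large $d$. For \eqref{eq:SA}, by contrast, $q_u$ attracts every solution whenever $K\le d-1$.
\end{remark}

\begin{remark}\label{rem:open}
We expect that $K_c=K_\#$, but we do not prove it. For $K_\#-1<K\le K_\#$, we know that no single cluster is stationary and, by \eqref{eq:eos} and \eqref{eq:lambda1}, that
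\[
\omega_{\max}-\omega(q_u)\le\frac2{d+1}\big(1-\omega(q_u)\big).
\]
We do not exclude other nonuniform states in this interval. For $K>K_\#$, we do not prove that the single cluster is unique or dynamically stable.
\end{remark}

\subsection{Comments on the proof}\label{ssec:comments}

The drift in \eqref{eq:SA} raises $\Ec$ at a rate proportional to $\int|\nabla W*q|^2(W*q)^{-1}dq$. The main step, Proposition~\ref{prop:key}, bounds this quantity by quadratic forms in $q$ that are diagonal in spherical harmonics. It uses two properties of $W$ together: the kernel is positive definite, and it is positive pointwise. We apply both to $\R^d$-valued fields rather than to tangent fields. The Bessel recurrences then produce the constant $K_\#-1$. The loss of $1$ resembles the gap between the Bakry--\'Emery curvature bound \cite{BE85} and the first eigenvalue of the sphere. It cannot be removed with the functional $\Ec$ alone: at $\beta=0$, the squared magnetization can increase whenever $K>d-1=K_\#-1$. A free parameter in Proposition~\ref{prop:key} gives the first inequality in \eqref{eq:eos}.

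Stationary solutions satisfy $q\propto(W*q)^{K/\beta}$. A similar power law is familiar from chemotaxis with logarithmic sensitivity \cite{LNT88}. We first show that the profile of a stationary single cluster is convex, by a Perron--Frobenius comparison of angular momentum sectors (compare \cite{Len09}). We then show that a convex profile violates an identity of Kazdan--Warner type \cite{KW74} when $K\le K_\#$. The second inequality in \eqref{eq:eos} comes from summing second variations along conformal maps, in the spirit of Frank and Lieb \cite{FrLi12}.

The minimality of $q_u$ for $K\le K_\#$ can also be obtained by comparing $W$ with the kernel of the sharp Hardy--Littlewood--Sobolev inequality \cite{Lie83,Bec93}. This would be the counterpart of the argument in \cite{MR26a}. We do not use it, because it gives no information on non-minimizing states.

\subsection{Implications for the particle system}\label{ssec:particles}

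Proposition~\ref{prop:key} holds for all measures, including atomic ones, so it applies directly to \eqref{eq:particles}. Write $q_{N,t}\coloneqq\frac1N\sum_i\delta_{X_i(t)}$. The system \eqref{eq:particles} is an elliptic diffusion on a compact connected manifold. It therefore has a unique invariant law, for which no formula is available.

\begin{thm}\label{thm:particles}
Let $d\ge2$ and $\beta>0$.
\begin{enumerate}[(1)]
\item If $K<K_\#-1$, then for every $N$, every initial configuration and every $t\ge0$,
\[
\Ex\big[\Ec(q_{N,t})-1\big]\le e^{-2(d-1)\theta t}\big(W(1)-1\big)+\frac{\beta W(1)}{\theta N}.
\]
\item For every $K\ge0$, the empirical measure $q_N$ under the invariant law satisfies
\[
\liminf_{N\to\infty}\Ex\big[1-\omega(q_N)\big]\ge\frac{d-1}{\beta+K_++1}.
\]
\end{enumerate}
\end{thm}

For independent uniform tokens, $\Ex[\Ec(q_N)-1]=(W(1)-1)/N$. Part (1) says that fluctuations of this order are reached from any configuration in time $O(\log N)$, and that they stay of this order.

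\section{Global convergence to the uniform distribution}\label{sec:dyn}

In this section we prove the dissipation inequality and deduce Theorem~\ref{thm:dyn}. From now on, $n\coloneqq d-1$ and $\nu\coloneqq\frac d2-1$. The symbols $\nabla$ and $\Delta$ refer to the sphere, and tangent vectors are regarded as elements of $\R^d$.

\subsection{Spectral preliminaries}

Let $\Hc_\ell$ be the space of spherical harmonics of degree $\ell$, and let $\Pi_\ell$ be the orthogonal projection onto it. On $\Hc_\ell$, the operator $-\Delta$ has eigenvalue $\mu_\ell\coloneqq\ell(\ell+n-1)$. The Funk--Hecke formula states that, for $Y\in\Hc_\ell$ and $z\in\R^d\setminus\{0\}$,
\begin{equation}\label{eq:FH}
\int e^{z\cdot y}Y(y)\,dy=F_\ell(|z|)\,Y(z/|z|),\qquad F_\ell(r)\coloneqq\Gamma(\nu+1)(2/r)^\nu I_{\ell+\nu}(r).
\end{equation}
So $W*Y=\lambda_\ell Y$, where $\lambda_\ell\coloneqq I_{\ell+\nu}(\beta)/I_\nu(\beta)$. These numbers are positive and decay faster than any power of $\ell$, and $K_\#=\beta/\lambda_1$. Define
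\[
D_\ell\coloneqq\frac{\beta F_\ell'(\beta)}{F_\ell(\beta)},\qquad N_\ell\coloneqq\frac{\mu_\ell}{D_\ell+n-1},\qquad r_\ell\coloneqq\frac{\beta\lambda_{\ell+1}}{\lambda_\ell}.
\]
The recurrence relations and the differential equation for $I_\alpha$ \cite{Wat44} become
\begin{gather}
D_\ell=\ell+r_\ell\quad(\ell\ge0),\qquad D_\ell+\ell+n-1=\frac{\beta\lambda_{\ell-1}}{\lambda_\ell}\quad(\ell\ge1),\label{eq:rec}\\
\beta\,\partial_\beta D_\ell+D_\ell(D_\ell+n-1)=\beta^2+\mu_\ell,\qquad\lim_{\beta\to0}D_\ell=\ell.\label{eq:riccati}
\end{gather}
We also use the Tur\'an inequality $I_{\alpha+1}^2>I_\alpha I_{\alpha+2}$ and the inequality $I_{\alpha+1}<I_\alpha$, both valid on $(0,\infty)$ for $\alpha\ge0$ (see \cite{Amo74}). The first says that $r_\ell$ is strictly decreasing in $\ell$.

\begin{lemma}\label{lem:bessel}
The sequences $(D_\ell)_{\ell\ge0}$ and $(N_\ell)_{\ell\ge0}$ are strictly increasing, and
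\begin{equation}\label{eq:Kid}
D_1+n-1=K_\#-1,\qquad d-1<K_\#-\frac{\beta^2}{K_\#}<d .
\end{equation}
Moreover, the bounds in \eqref{eq:Ksharp} hold, and
\begin{equation}\label{eq:lambda1}
\frac{d-1}{\beta+K_\#}<1-\lambda_1<\frac d{\beta+K_\#}.
\end{equation}
\end{lemma}

\begin{proof}
The difference $D_{\ell+1}-D_\ell$ tends to $1$ as $\beta\to0$. By \eqref{eq:riccati}, its derivative in $\beta$ is positive wherever it vanishes. So it has no first zero and stays positive. Next, $N_0=0$, and for $\ell\ge1$ we have $N_\ell=\ell\,(1+\frac{r_\ell}{\ell+n-1})^{-1}$, which is positive and increasing.

By \eqref{eq:rec}, $K_\#=D_1+n=d+r_1>d$ and $D_0=r_0=\beta^2/K_\#$. Hence
\[
K_\#-\beta^2/K_\#=n+D_1-D_0=d+r_1-r_0\in(d-1,d).
\]
This gives $K_\#>\beta$, and then $K_\#<d+\beta$. Finally, $1-\lambda_1=(K_\#-\beta^2/K_\#)/(\beta+K_\#)$.
\end{proof}

In the next lemma, $W*$ acts componentwise on $\R^d$-valued functions, and $xY$ denotes the field $x\mapsto Y(x)\,x$.

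\begin{lemma}\label{lem:vector}
For $Y\in\Hc_\ell$,
\begin{align}
\beta\,W*(xY)&=\lambda_\ell\big(\nabla Y+D_\ell\,xY\big),\label{eq:WxY}\\
\beta\,W*(\nabla Y)&=\lambda_\ell\big((D_\ell+n-1)\nabla Y+\mu_\ell\,xY\big).\label{eq:WgradY}
\end{align}
\end{lemma}

\begin{proof}
Taking the Euclidean gradient of \eqref{eq:FH} at $z=\beta x$ gives \eqref{eq:WxY}. Formula \eqref{eq:WgradY} is trivial for $\ell=0$. For $\ell\ge1$, the field $\nabla Y+\ell\,xY$ is the Euclidean gradient of the harmonic polynomial $|z|^\ell Y(z/|z|)$. Its components therefore lie in $\Hc_{\ell-1}$, and
\[
W*(\nabla Y)=\lambda_{\ell-1}(\nabla Y+\ell\,xY)-\ell\,W*(xY).
\]
Now insert \eqref{eq:WxY} and the second identity in \eqref{eq:rec}.
\end{proof}

\subsection{The dissipation inequality}

For $q\in\Pc(\Sp)$ we have $\Ec(q)=\sum_\ell\lambda_\ell\|\Pi_\ell q\|_{L^2}^2$. We attach to $q$ a symmetric probability measure on $\Sp\times\Sp$ and a probability distribution on the degrees:
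\[
d\pi_q(x,y)\coloneqq\frac{W(x\cdot y)}{\Ec(q)}\,dq(x)\,dq(y),\qquad
p_\ell(q)\coloneqq\frac{\lambda_\ell\|\Pi_\ell q\|_{L^2}^2}{\Ec(q)} .
\]
Set
\[
V(q)\coloneqq\iint|v[q](x)|^2\,d\pi_q,\qquad
A(q)\coloneqq\frac1\beta\sum_\ell\mu_\ell\,p_\ell(q),\qquad
S(q)\coloneqq\frac1\beta\sum_\ell N_\ell\,p_\ell(q).
\]
Since $\|\Pi_\ell q\|_{L^2}^2\le\dim\Hc_\ell$, these series converge uniformly in $q$. Thus $\Ec$, $\omega$, $V$, $A$ and $S$ are weakly continuous on $\Pc(\Sp)$. The normal component of \eqref{eq:WxY} gives
\begin{equation}\label{eq:omega-spec}
\omega(q)=\iint x\cdot y\,d\pi_q=\frac1\beta\sum_\ell D_\ell\,p_\ell(q)\ \ge\ \frac{D_0}\beta=\lambda_1 .
\end{equation}
Computing $\Delta_xW(x\cdot y)$ directly, we get
\begin{equation}\label{eq:A-real}
A(q)=-\frac1{\beta\Ec(q)}\int\Delta(W*q)\,dq=\iint\Big(n\,x\cdot y-\beta\big(1-(x\cdot y)^2\big)\Big)\,d\pi_q .
\end{equation}
Along a solution of \eqref{eq:SA}, we have $\frac d{dt}\Ec=2\int\big(\Delta W*q+K\,v[q]\cdot\nabla W*q\big)\,dq$. Since $\nabla W*q=\beta\,(W*q)\,v[q]$, this reads
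\begin{equation}\label{eq:dE}
\frac d{dt}\log\Ec(q_t)=2\beta\big(KV(q_t)-A(q_t)\big).
\end{equation}
The following bound for $V$ is the basis of all our dynamical results.

\begin{prop}\label{prop:key}
For every $q\in\Pc(\Sp)$ and every $\tau\in\R$,
\begin{equation}\label{eq:key}
V(q)\le(1-\tau)^2S(q)+\tau^2\big(1-\omega(q)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:key2}
V(q)\le\frac{A(q)}{K_\#-1+A(q)} .
\end{equation}
\end{prop}

\begin{proof}
By weak continuity, we may assume that $q$ is smooth. Write $U=W*q$ and $v=v[q]$. For $f,g:\Sp\to\R^d$, let
\[
[f,g]\coloneqq\frac1{\Ec(q)}\iint W(x\cdot y)\,f(x)\cdot g(y)\,dx\,dy .
\]
This symmetric form is positive semidefinite because every $\lambda_\ell$ is positive.

We first use the pointwise positivity of $W$. For any field $\Xi$, the symmetry of $\pi_q$ gives
\[
[q\Xi,q\Xi]=\iint\Xi(x)\cdot\Xi(y)\,d\pi_q\le\iint|\Xi(x)|^2\,d\pi_q .
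\]
Take $\Xi(x)=v(x)+\tau x$. As $v$ is tangent, the right side equals $V+\tau^2$. The tangential part of $W*(qx)$ is $Uv$, by the definition of $v$, so $[qv,qx]=V$. Also $[qx,qx]=\omega$. Therefore
\begin{equation}\label{eq:upper}
[qv,qv]\le(1-2\tau)V+\tau^2(1-\omega).
\end{equation}

We next use positive definiteness. Let $\chi\coloneqq\sum_{\ell\ge1}(D_\ell+n-1)^{-1}\Pi_\ell q$. By \eqref{eq:WgradY}, the tangential part of $W*(\nabla\chi)$ is $\beta^{-1}\nabla U=Uv$. Hence
\[
[qv,\nabla\chi]=V,\qquad[\nabla\chi,\nabla\chi]=\frac1{\beta\Ec(q)}\int\nabla\chi\cdot\nabla U\,dx=S .
\]
Expanding $[qv-(1-\tau)\nabla\chi,\,qv-(1-\tau)\nabla\chi]\ge0$ gives
\begin{equation}\label{eq:lower}
[qv,qv]\ge2(1-\tau)V-(1-\tau)^2S .
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} give \eqref{eq:key}.

For \eqref{eq:key2}, use $\omega\ge0$ and take $\tau=S/(1+S)$, which gives $V\le S/(1+S)$. By Lemma~\ref{lem:bessel}, $N_\ell\le\mu_\ell/(K_\#-1)$ for all $\ell$, so $S\le A/(K_\#-1)$.
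\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn}}

Since $\mu_\ell\ge n$ for $\ell\ge1$,
\begin{equation}\label{eq:gap}
\beta\,\Ec(q)A(q)\ge n\big(\Ec(q)-1\big).
\end{equation}
If $\theta>0$, then \eqref{eq:key2} gives $KV-A\le-\theta A$. By \eqref{eq:dE} and \eqref{eq:gap}, we get $\frac d{dt}\Ec\le-2n\theta(\Ec-1)$, which proves \eqref{eq:rate}. For every $K\le K_\#-1$, the same inequalities give
\[
\frac d{dt}\log\Ec\le-\frac{2\beta A^2}{K_\#-1+A}\le-c\,(\Ec-1)^2
\]
with $c=c(d,\beta)>0$, because $\Ec$ and $A$ are bounded. So $\Ec(q_t)$ decreases to $1$.

We now pass from $\Ec$ to the entropy. We have $W*q\ge W(-1)$ and, by the Cauchy--Schwarz inequality,
\[
\|\nabla W*q\|_{L^\infty}\le\sum_{\ell\ge1}\lambda_\ell\sqrt{\mu_\ell\dim\Hc_\ell}\,\|\Pi_\ell q\|_{L^2}\le C\sqrt{\Ec(q)-1}.
\]
Thus $\|v[q]\|_{L^\infty}^2\le C(\Ec(q)-1)$. For $t>0$, Young's inequality and the logarithmic Sobolev inequality on $\Sp$ give
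\begin{align*}
\frac d{dt}\Hrel{q_t}{q_u}&=-\int\frac{|\nabla q_t|^2}{q_t}\,dx+K\int v[q_t]\cdot\nabla q_t\,dx\\
&\le-c\,\Hrel{q_t}{q_u}+CK^2\big(\Ec(q_t)-1\big).
\end{align*}
The assertions about the entropy follow from Gr\"onwall's lemma, and so $K_c\ge K_\#-1$. For each $K>K_\#$, Lemma~\ref{lem:exist} below provides a nonuniform stationary solution. Hence $K_c\le K_\#$. \qed

\section{Continuous formation of a single cluster}\label{sec:stat}

We turn to Theorem~\ref{thm:stat}. Throughout the section, $K>0$ and $\kappa\coloneqq K/\beta$, so that $p=1+1/\kappa$. For $e\in\Sp$, we write $x_e\coloneqq x\cdot e$ and $x'\coloneqq x-x_ee$.

\subsection{The variational principle}

A stationary solution $q$ is smooth and positive. With $U=W*q$, it satisfies $\dv\big(q\nabla\log(q/U^\kappa)\big)=0$. Testing with $\log(q/U^\kappa)$ shows that $q$ is stationary if and only if
\begin{equation}\label{eq:EL}
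q=\frac{(W*q)^\kappa}{\int(W*q)^\kappa\,dx}.
\end{equation}
On the other hand,
\[
\Gc_K(q)=-\frac p{2(p-1)}\log\Qc(q),\qquad\Qc(q)\coloneqq\frac{\Ec(q)}{\|q\|_{L^p}^2}.
\]
The quotient $\Qc$ is homogeneous of degree zero. Its Euler--Lagrange equation is $q^{p-1}\propto W*q$, which is \eqref{eq:EL}. This proves Theorem~\ref{thm:stat}(1).

For $q\ge0$, let $q^*$ be the nondecreasing function of $x_e$ that has the same distribution as $q$. Since $W$ is increasing, the rearrangement inequality on the sphere \cite{BT76,Bae19} states that $\Ec(q)\le\Ec(q^*)$.

\begin{lemma}\label{lem:exist}
The functional $\Gc_K$ has a minimizer, and every minimizer is stationary. If $q$ is a minimizer, so is $q^*$. If $K>K_\#$, then $q_u$ is not a minimizer, and hence some minimizer is a stationary single cluster.
\end{lemma}

\begin{proof}
The quadratic form $\Ec$ is weakly sequentially continuous on $L^p$. So $\Qc$ attains its maximum over $L^p\setminus\{0\}$. Since $\Qc(|q|)\ge\Qc(q)$, this is also its maximum over probability densities, and every maximizing density satisfies \eqref{eq:EL}. Rearrangement preserves the $L^1$ and $L^p$ norms and does not decrease $\Ec$. Finally, for $Y\in\Hc_1$,
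\[
\Qc(1+\varepsilon Y)=1+\varepsilon^2\big(\lambda_1-(p-1)\big)\|Y\|_{L^2}^2+o(\varepsilon^2),
\]
and $\lambda_1>p-1$ exactly when $K>K_\#$.
\end{proof}

\subsection{Convexity of the profile}

For $\alpha\in\{\nu,\nu+1,\nu+2\}$ and $s,r\in(-1,1)$, set $\rho(s)\coloneqq\sqrt{1-s^2}$ and
\[
k_\alpha(s,r)\coloneqq\sqrt{\frac\beta{2\pi}}\;e^{\beta sr}\,I_{\alpha-\frac12}\big(\beta\rho(s)\rho(r)\big),\qquad
T_\alpha f(s)\coloneqq\int_{-1}^1k_\alpha(s,r)\Big(\frac{\rho(r)}{\rho(s)}\Big)^{\alpha-\frac12}f(r)\,dr .
\]
Up to a constant factor, $T_\alpha$ is the action of the kernel $e^{\beta x\cdot y}$ on axially symmetric functions on $\Sp^{2\alpha+1}$. This is seen by integrating out the direction of $y'$. By \eqref{eq:FH} in that dimension, $T_\alpha$ multiplies the Gegenbauer polynomial of degree $j$ and index $\alpha$ by $I_{j+\alpha}(\beta)$. (For $\alpha=0$, this is the Chebyshev polynomial.) The derivative of that polynomial is a multiple of the Gegenbauer polynomial of degree $j-1$ and index $\alpha+1$. Hence, for $\alpha\in\{\nu,\nu+1\}$,
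\begin{equation}\label{eq:intertwine}
(T_\alpha f)'=T_{\alpha+1}(f')
\end{equation}
for all polynomials $f$, and by density for all $f\in C^1[-1,1]$. The function $T_\alpha f$ is smooth on $[-1,1]$ for any bounded $f$. It is strictly positive there if $f$ is continuous, nonnegative and not identically zero.

\begin{lemma}\label{lem:convex}
If $q(x)=f(x_e)$ is a stationary single cluster, then $f$ is smooth, and $f$, $f'$ and $f''$ are positive on $[-1,1]$.
\end{lemma}

\begin{proof}
We have $W*q(x)=u(x_e)$ with $u=T_\nu f/I_\nu(\beta)$. By \eqref{eq:EL}, $f=cu^\kappa$ for some $c>0$, so $f$ is smooth and positive. As $f$ is nonconstant, $\max u/\min u<\max f/\min f$, which forces $\kappa>1$.

Let $M\coloneqq c\kappa u^{\kappa-1}/I_\nu(\beta)>0$. By \eqref{eq:intertwine},
\[
u'=T_{\nu+1}(Mu'),\qquad u''=T_{\nu+2}(Mu''+M'u').
\]
The function $Mu'=f'/I_\nu(\beta)$ is nonnegative and not identically zero. So $u'>0$, $f'>0$ and $M'u'>0$. In terms of $a\coloneqq\rho^{\nu+\frac12}u'$ and $b\coloneqq\rho^{\nu+\frac32}u''$, we obtain
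\[
a(s)=\int_{-1}^1k_{\nu+1}(s,r)M(r)a(r)\,dr,\qquad b(s)\ge\int_{-1}^1k_{\nu+2}(s,r)M(r)b(r)\,dr .
\]
Suppose that the negative part $b_-$ is not identically zero. Since $0<k_{\nu+2}<k_{\nu+1}$,
\[
b_-(s)\le\int_{-1}^1k_{\nu+2}(s,r)M(r)b_-(r)\,dr<\int_{-1}^1k_{\nu+1}(s,r)M(r)b_-(r)\,dr
\]
for $|s|<1$. Multiply by $M(s)a(s)$ and integrate. By the symmetry of $k_{\nu+1}$ and the equation for $a$, this gives $\int Mab_-<\int Mab_-$, a contradiction. Thus $u''\ge0$, and
\[
f''=c\kappa\big(u^{\kappa-1}u''+(\kappa-1)u^{\kappa-2}(u')^2\big)>0.\qedhere
\]
\end{proof}

\subsection{Nonexistence up to the threshold}

\begin{lemma}\label{lem:KW}
Let $h_K(s)\coloneqq W(s)\big(n-(\beta+K)(1-s)\big)$. For every stationary solution $q$ and every $e\in\Sp$,
\begin{equation}\label{eq:KW}
\iint(x_e+y_e)\,h_K(x\cdot y)\,q(x)q(y)\,dx\,dy=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, $U\nabla q=\kappa q\nabla U$. Take the inner product with $\nabla x_e$, integrate by parts, and use $\Delta x_e=-nx_e$. This gives
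\[
\int\big(n\,x_eU-(1+\kappa)\nabla U\cdot\nabla x_e\big)\,q\,dx=0 .
\]
Now insert $\nabla U\cdot\nabla x_e=\beta\int W(x\cdot y)\big(y_e-(x\cdot y)x_e\big)q(y)\,dy$ and symmetrize in $x$ and $y$.
\end{proof}

The sign of the integral in \eqref{eq:KW} will come from the following observation.

\begin{lemma}\label{lem:reflect}
Let $g$ be bounded, positive and strictly increasing on $[-1,1]$. Let $J$ be a bounded kernel on $\Sp\times\Sp$ that is positive almost everywhere and is invariant under $(x_e,y_e)\mapsto(-x_e,-y_e)$ with $x',y'$ fixed. Then
\[
\iint(x_e+y_e)\,J(x,y)\,g(x_e)g(y_e)\,dx\,dy>0 .
\]
\end{lemma}

\begin{proof}
The integral equals that of $(x_e+y_e)J(x,y)\big(g(x_e)g(y_e)-g(-y_e)g(-x_e)\big)$ over the set $\{x_e+y_e>0\}$. On this set, $x_e>-y_e$ and $y_e>-x_e$.
\end{proof}

\begin{prop}\label{prop:nonexist}
If $K\le K_\#$, then there is no stationary single cluster.
\end{prop}

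\begin{proof}
Suppose that $q(x)=f(x_e)$ is one. We show that the left side of \eqref{eq:KW} is positive. Write
\[
h_K(s)=h(s)+(K_\#-K)(1-s)W(s),\qquad h\coloneqq h_{K_\#}.
\]
By Lemma~\ref{lem:reflect} with $g=f$, the second term contributes a nonnegative amount. It remains to treat $h$.

\emph{Step 1: an increasing kernel.} Let $w(s)\propto(1-s^2)^{\frac n2-1}$ be the density of $x_e$ under $dx$. We have $\int Ww=1$ and $\int sWw=\lambda_1$. Formula \eqref{eq:A-real} at $q_u$ gives $\int(1-s^2)Ww=n\lambda_1/\beta$. Therefore
\begin{equation}\label{eq:solvable}
\int_{-1}^1(1+s)h(s)w(s)\,ds=n(1+\lambda_1)-(\beta+K_\#)\frac{n\lambda_1}\beta=0 .
\end{equation}
Define $G$, up to an additive constant, by
\[
(1+s)(1-s^2)w(s)\,G'(s)=\int_s^1(1+r)h(r)w(r)\,dr .
\]
Near $s=1$, the right side is $(1-s)^{n/2}$ times a smooth function. By \eqref{eq:solvable}, near $s=-1$ it is $(1+s)^{n/2+1}$ times a smooth function. So $G$ is smooth on $[-1,1]$. The function $h$ changes sign once, from negative to positive, so \eqref{eq:solvable} also shows that $G'>0$ on $(-1,1)$. Differentiating the definition gives
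\begin{equation}\label{eq:Gode}
(1-s^2)G''-nsG'+(1-s)G'=-h .
\end{equation}

\emph{Step 2: integration by parts.} Let $L_{ij}=x_i\partial_j-x_j\partial_i$, $i<j$, be the generators of rotations, so that $\sum L_{ij}^2=\Delta$. Superscripts indicate the variable on which they act. Put $\Theta(x,y)\coloneqq(x_e+y_e)G(x\cdot y)$. Since $L_{ij}^x+L_{ij}^y$ annihilates $x\cdot y$,
\[
\sum_{i<j}(L_{ij}^x+L_{ij}^y)^2\Theta=-n\Theta .
\]
The product rule and \eqref{eq:Gode} give, with $s=x\cdot y$,
\begin{align*}
(\Delta_x+\Delta_y)\Theta&=-n\Theta+2(x_e+y_e)\big((1-s^2)G''-nsG'+(1-s)G'\big)\\
&=-n\Theta-2(x_e+y_e)h(s).
\end{align*}
Subtracting, we find $\sum L_{ij}^xL_{ij}^y\Theta=(x_e+y_e)h(x\cdot y)$. Moreover,
\[
\sum_{i<j}L_{ij}q(x)\,L_{ij}q(y)=f'(x_e)f'(y_e)\,x'\cdot y'.
\]
Integrating by parts once in each variable, we obtain
\[
\iint(x_e+y_e)h(x\cdot y)\,q(x)q(y)\,dx\,dy=\iint(x_e+y_e)\,G(x\cdot y)\,(x'\cdot y')\,f'(x_e)f'(y_e)\,dx\,dy .
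\]

\emph{Step 3: positivity.} By the symmetry $y'\mapsto-y'$, the factor $G(x\cdot y)\,(x'\cdot y')$ can be replaced by
\[
J(x,y)\coloneqq\tfrac12\big(G(x_ey_e+x'\cdot y')-G(x_ey_e-x'\cdot y')\big)\,(x'\cdot y').
\]
Since $G$ is strictly increasing, $J$ satisfies the hypotheses of Lemma~\ref{lem:reflect}. By Lemma~\ref{lem:convex}, so does $g=f'$. The integral is therefore positive, which contradicts \eqref{eq:KW}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat}}

Part (1) was proved above. The first assertion of part (2) follows from Lemma~\ref{lem:exist} and Proposition~\ref{prop:nonexist}. By \eqref{eq:EL}, stationary solutions with bounded $K$ are bounded in $C^1(\Sp)$. As $K\downarrow K_\#$, any uniform limit of stationary single clusters solves \eqref{eq:EL} at $K_\#$ and is a nondecreasing function of $x_e$ for some $e$. By Proposition~\ref{prop:nonexist}, it equals $q_u$. This proves part (2).

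For part (3), let $q$ be a minimizer. Then $q^*$ is a minimizer, and so it is either $q_u$ or a stationary single cluster. Also $\|q-q_u\|_{L^\infty}=\|q^*-q_u\|_{L^\infty}$. The claims now follow from part (2) and Lemma~\ref{lem:exist}. \qed

\section{Applications to the overlap and to the particle system}\label{sec:appl}

\subsection{The overlap of general solutions}

The following lemma applies both to time averages and to invariant laws. A bar denotes expectation with respect to a given probability measure on the compact space $\Pc(\Sp)$.

\begin{lemma}\label{lem:average}
If $\overline A\le K\overline V$, then $1-\overline\omega\ge n/(\beta+K_++1)$.
\end{lemma}

\begin{proof}
If $\overline A=0$, then $q=q_u$ almost surely, and the claim follows from \eqref{eq:lambda1}. Otherwise $\overline V>0$. Averaging \eqref{eq:key} for fixed $\tau$ gives
\[
\overline V\le(1-\tau)^2\,\overline S+\tau^2(1-\overline\omega).
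\]
In particular, $\overline S$ and $1-\overline\omega$ are positive. Taking $\tau=\overline S/(\overline S+1-\overline\omega)$, we get
\begin{equation}\label{eq:harmonic}
K\ge\frac{\overline A}{\overline V}\ge\frac{\overline A}{\overline S}+\frac{\overline A}{1-\overline\omega}.
\end{equation}
By Lemma~\ref{lem:bessel}, the sequences $N_\ell$ and $D_\ell+n-1$ are increasing, and their product is $\mu_\ell$. Chebyshev's sum inequality with the weights $\overline{p_\ell}$, together with \eqref{eq:omega-spec}, gives
\[
\overline A\ge\overline S\,(\beta\overline\omega+n-1).
\]
Jensen's inequality in \eqref{eq:A-real} gives $\overline A\ge n\overline\omega-\beta(1-\overline\omega^2)$. Inserting these two bounds in \eqref{eq:harmonic}, we conclude that
\[
K\ge\beta\overline\omega+n-1+\frac{n\overline\omega}{1-\overline\omega}-\beta(1+\overline\omega)=\frac n{1-\overline\omega}-\beta-1 .\qedhere
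\]
\end{proof}

\subsection{The overlap of minimizers}

\begin{lemma}\label{lem:second}
Let $n\ge3$ and $K>0$. If $q$ minimizes $\Gc_K$, then
\[
1-\omega(q)\le\frac{n^2}{(n-2)(\beta+K)} .
\]
\end{lemma}

\begin{proof}
For $e\in\Sp$ and $\delta\in\R$, consider the conformal map
\[
\Psi(x)\coloneqq j(x)\big(x'+(\sinh\delta+x_e\cosh\delta)e\big),\qquad j(x)\coloneqq(\cosh\delta+x_e\sinh\delta)^{-1}.
\]
Its Jacobian is $j^n$, and $1-\Psi(x)\cdot\Psi(y)=j(x)j(y)(1-x\cdot y)$. Define $q^\delta$ by $q^\delta\circ\Psi=j^{-n/p}q$, so that $\|q^\delta\|_{L^p}=\|q\|_{L^p}$. Put
\[
\gamma\coloneqq n\Big(1-\frac1p\Big)=\frac{n\beta}{\beta+K},\qquad z\coloneqq\beta(1-x\cdot y),\qquad\zeta\coloneqq\log\big(j(x)j(y)\big).
\]
Since $q$ maximizes $\Qc$, a change of variables gives
\[
1\ge\frac{\Ec(q^\delta)}{\Ec(q)}=\iint\exp\big(\gamma\zeta-z(e^\zeta-1)\big)\,d\pi_q,
\]
with equality at $\delta=0$. We have $\zeta=-\delta(x_e+y_e)-\frac{\delta^2}2(2-x_e^2-y_e^2)+O(\delta^3)$. The second derivative at $\delta=0$ is nonpositive, which means that
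\[
\iint\Big(\big((z-\gamma)^2-z\big)(x_e+y_e)^2+(z-\gamma)(2-x_e^2-y_e^2)\Big)\,d\pi_q\le0 .
\]
Summing over $e$ in an orthonormal basis of $\R^d$, we obtain
\[
\iint\Big(\big((z-\gamma)^2-z\big)|x+y|^2+2n(z-\gamma)\Big)\,d\pi_q\le0 .
\]
Discard $(z-\gamma)^2$, and use $z\ge0$ and $|x+y|^2\le4$. This gives $(n-2)\iint z\,d\pi_q\le n\gamma$. Finally, $\iint z\,d\pi_q=\beta(1-\omega(q))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eos}]
Given a solution, choose $T_k\to\infty$ along which the time averages of $\omega(q_t)$ tend to their upper limit. After passing to a subsequence, the measures $T_k^{-1}\int_0^{T_k}\delta_{q_t}\,dt$ converge weakly to a probability measure on $\Pc(\Sp)$. Since $\log\Ec$ is bounded, \eqref{eq:dE} shows that the limit satisfies $\overline A=K\overline V$. Lemma~\ref{lem:average} now gives the first inequality in \eqref{eq:eos}.

For the second, note that $\omega_{\max}\ge\omega(q)$ for every stationary $q$. If $K>K_\#$, take any minimizer of $\Gc_K$ and apply Lemma~\ref{lem:second}. If $K\le K_\#$, take $q_u$, which is the only minimizer when $K>0$, and use \eqref{eq:lambda1} together with $d\le n^2/(n-2)$.
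\end{proof}

\subsection{Finitely many tokens}

\begin{proof}[Proof of Theorem~\ref{thm:particles}]
Let $\Lc\coloneqq\sum_i\big(\Delta_i+Kv[q_N](X_i)\cdot\nabla_i\big)$ be the generator of \eqref{eq:particles}. We regard $\Ec=\Ec(q_N)=N^{-2}\sum_{i,j}W(X_i\cdot X_j)$ as a function of the configuration. Then $\nabla_i\Ec=\frac2N\nabla(W*q_N)(X_i)$. The terms with $i=j$ are constant, so they do not contribute to $\sum_i\Delta_i\Ec$. They do appear in \eqref{eq:A-real}, where $\Delta_xW(x\cdot y)=-n\beta W(1)$ at $y=x$. Hence
\begin{equation}\label{eq:gen}
\Lc\Ec=2\beta\,\Ec\,(KV-A)+\frac{2n\beta W(1)}N .
\end{equation}
If $K<K_\#-1$, then \eqref{eq:key2} and \eqref{eq:gap} give
\[
\Lc\Ec\le-2n\theta(\Ec-1)+\frac{2n\beta W(1)}N .
\]
Part (1) follows from It\^o's formula, Gr\"onwall's lemma and the bound $\Ec\le W(1)$.

For part (2), note that $\Lc\log\Ec\le\Lc\Ec/\Ec$, and that $\Lc\log\Ec$ has mean zero under the invariant law. Since $\Ec\ge1$, \eqref{eq:gen} gives $\Ex[A-KV]\le nW(1)/N$. Every weak limit point of the laws of $q_N$ therefore satisfies $\overline A\le K\overline V$, and Lemma~\ref{lem:average} applies.
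\end{proof}

\end{document}
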